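\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hindman}{Hindman's theorem}
\newtheorem*{halesjewett}{Hales-Jewett theorem}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\erdos}{{Erd\H os}}

\title{Partition Regularity in Large Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which properties of an infinite cardinal $\kappa$ can be expressed
by saying that a countable system of linear equations is partition regular over
the rational vector space of dimension $\kappa$. They are exactly the
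statements `every structure of size $\kappa$ contains a member of $\cC$', where
$\cC$ is an analytic class of countable structures. Leader and Russell proved
that dimension $\beth_\omega$ suffices for monochromatic infinite sumsets. In
contrast, we obtain a computable system that is partition regular precisely
from the $\omega$-\erdos{} cardinal onwards. If a system is partition regular
in some dimension then an $\omega_1$-\erdos{} cardinal suffices, and here
$\omega_1$ cannot be replaced by a countable ordinal. We also obtain a system
that is partition regular over the reals if and only if CH fails, and one whose
partition regularity in dimension $\aleph_\omega$ is equiconsistent with a
measurable cardinal.
\end{abstract}

\begin{section}{Introduction}
Rado's theorem \cite{rado} tells us which finite systems of linear equations
have a monochromatic solution in every finite colouring of the non-zero
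rationals. Nothing is gained here by moving to a bigger rational vector space:
by compactness only finitely many of its vectors matter, and some linear map
sends all of these to non-zero rationals.

For infinite systems the space does matter. By a \emph{system} we mean a
countable set of homogeneous linear equations with rational coefficients, each
involving finitely many variables. It is \emph{partition regular} over a
rational vector space $V$ if every finite colouring of $V\setminus\{0\}$ admits
a solution with all variables the same colour. For example, Hindman, Leader and
Strauss \cite{open} showed that the system $x_n-x_{n+1}=y_n$ is partition
regular over $\R$ but not over $\Q$. (See \cite{bhls} for systems that
distinguish between subgroups of $\Q$.)

The role of the dimension has been studied most closely for the problem of
finding an infinite set $X$ with $X+X$ monochromatic. For two colours this is
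possible even in the naturals, by the recent solution \cite{owings} of Owings'
problem. For an arbitrary finite number of colours it fails in each dimension
below $\aleph_\omega$ \cite{hls}, but Leader and Russell \cite{lr} proved that
it holds in dimension $\beth_\omega$. Komj\'ath, Leader, Russell, Shelah,
Soukup and Vidny\'anszky \cite{six} used a large cardinal to show that it
consistently holds in $\R$, and Zhang \cite{zhang} then removed the large
cardinal.

How typical is this example? If a system is partition regular over some space,
is dimension $\beth_\omega$ always enough? Are large cardinals ever really
needed? More generally, what are the possible answers to the question `in which
dimensions is this system partition regular?'

We shall answer all of these questions. Fix a countable relational language,
with all arities positive. The structures on $\omega=\{0,1,2,\ldots\}$ form a
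compact metrisable space. Let $\cC$ be an analytic subset of it, that is, a
projection of a Borel set. For an infinite cardinal $\kappa$, write
$\kappa\to\cC$ if every structure of size $\kappa$ has a substructure
isomorphic to a member of $\cC$. Our main result (Theorem \ref{main}) is that
\emph{for every such $\cC$ there is a system that is partition regular in
dimension $\kappa$ if and only if $\kappa\to\cC$, and that every system
corresponds to some $\cC$ in this way}. Thus linear equations, with finitely
many colours, can express every partition relation of this very general kind.

It follows that there are systems that first become partition regular in
dimension $\aleph_{\alpha+1}$, or in dimension $\beth_\alpha^+$, for any given
countable ordinal $\alpha$. So $\beth_\omega$ is not always enough. Also, there
is a computable system that is partition regular over $\R$ if and only if CH
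fails. (Equivalences of this sort were known for colourings with infinitely
many colours: see Fox \cite{fox}.)

Much larger dimensions can be needed. Recall that
$\kappa\to(\alpha)^{<\omega}$ means that for every 2-colouring of the finite
subsets of $\kappa$ there is a set of order-type $\alpha$ within which the
colour of a finite set depends only on its size. The least such $\kappa$ is the
\emph{$\alpha$-\erdos{} cardinal}. For limit $\alpha$ these cardinals, when
they exist, are inaccessible and increase strictly with $\alpha$
(see \cite{kan}). We show that for every countably infinite $\alpha$ some
system is partition regular exactly when $\kappa\to(\alpha)^{<\omega}$, whereas
no system first becomes partition regular beyond the $\omega_1$-\erdos{}
cardinal. Large cardinals are needed even for questions about $\R$ and about
dimension $\aleph_\omega$ (Theorem \ref{free}). We stress that our systems are
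built for the purpose: we obtain no new bound for $X+X$ itself.

All vector spaces are over $\Q$. As in \cite{lr}, $\Q^\kappa$ is the direct sum
of $\kappa$ copies of $\Q$, with basis $(e_\xi)_{\xi<\kappa}$, and the
\emph{pattern} of a vector is the list of its non-zero coordinates, in order.
We write $\|x\|$ for the Euclidean norm in this basis. For a set $Y$ of vectors
we put $\lambda Y=\{\lambda y:y\in Y\}$, and for $P\subset\omega$ we put
$Pv=\{jv:j\in P\}$. See \cite{mos} for background on analytic sets.
\end{section}

\begin{section}{Main Result}

Let $U=\Q^{\aleph_0}$. Since $U$ is countable, its 2-colourings (or its
subsets) form a Cantor space $2^U$. Given $\cB\subset2^U$, write $V\to\cB$ if
for every $f:V\to\{0,1\}$ there is an injective linear map $\theta:U\to V$ with
$f\circ\theta\in\cB$. Nearly all of our work goes into showing that, for
analytic $\cB$, this is equivalent to the partition regularity of a system.

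We face two difficulties. The first is that $V\to\cB$ allows a choice between
many outcomes, while a system asks for one fixed configuration. We deal with
this (Lemma \ref{choice}) by indexing the variables by the clopen subsets of a
compact space of outcomes, so that a solution becomes a finitely additive
measure. A suitable colouring forces this measure to have an atom, and the atom
makes the choice.

The second is that a solution lies in a single colour class, while $\cB$ may
refer to both colours. Here we regard a vector as a word whose letters are
themselves vectors, and colour it by the sum of the colours of its letters. If
two words of the same colour differ in just one letter, then those two letters
must have equal colours. It turns out that, for any finite colouring at all,
some colour class contains enough such pairs of words for our purposes.

We begin with the colouring that will produce the atom. It is a variant of the
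colourings by size and denominator in \cite{hls}. Say that a set $Y\subset V$
\emph{fits} in a set $A\subset V$ if $a+Y\subset A$ for some $a\in V$.

\begin{lemma}\label{base}
Let $V=\Q^\kappa$. There is a finite colouring $c_0$ of $V\setminus\{0\}$ for
which every monochromatic set $A$ has the following properties.
\begin{enumerate}
\item[(i)] If $Y$, $-Y$ and $2Y$ all fit in $A$, then $Y$ is bounded in norm
and the coordinates of all its members have a common denominator.
\item[(ii)] If $v\ne0$ and $P\subset\omega$ has positive lower density, then
$Pv$ does not fit in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the least common denominator of the coordinates of $x$ as
$2^{\nu(x)}o(x)$, with $o(x)$ odd. Let $H_0=\{0\}$, and for $n\geqslant1$ let
$H_n$ be the set of $x$ such that $o(x)$ divides $n!$. These subgroups increase
to $V$, and $2x\in H_n$ implies $x\in H_n$. So we may give each non-zero
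element of $V/H_n$ a sign, in such a way that $g$ and $-g$ always have opposite
signs. For $x\in H_{n+1}\setminus H_n$, let $\sigma(x)$ be the sign of $x+H_n$.
Let $c_0(x)$ consist of $\sigma(x)$, the parity of $\nu(x)$, and the residues
$$\lfloor2\log_2\|x\|\rfloor\bmod4,\qquad
\lfloor\log_2\log_2(2+\|x\|)\rfloor\bmod2.$$

For (i), suppose that $a+Y$, $a'-Y$ and $a''+2Y$ lie in $A$, and let $y\in Y$.
If $\|y\|$ is large enough then $2\log_2\|a''+2y\|-2\log_2\|a+y\|$ lies between
1 and 3, so that $a+y$ and $a''+2y$ have different colours. If $\nu(y)$ is
large enough then $\nu(a+y)=\nu(y)$ and $\nu(a''+2y)=\nu(y)-1$, with the same
result. Hence $\|y\|$ and $\nu(y)$ are bounded on $Y$. Now choose $N$ with
$a,a'\in H_N$. If $y\notin H_N$ then $\sigma(a+y)=\sigma(y)=-\sigma(a'-y)$.
So $Y\subset H_N$, and (i) follows.

For (ii), fix $a\in V$. If $s$ is a large integer then
$$\lfloor\log_2\log_2(2+\|a+jv\|)\rfloor=s\quad\hbox{whenever}\quad
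2^{2^{s+1/3}}\leqslant j\leqslant2^{2^{s+2/3}}.$$
So $\{j:a+jv\in A\}$ misses these intervals for all large $s$ of one parity,
and hence has lower density zero.
\end{proof}

Although $Pv$ need not fit in any colour class, we can arrange that all its
finite subsets do. Call $v\in A$ a \emph{pivot} of $A$ if there are an integer
$L\geqslant2$ and a set $P\subset\omega$ with
\begin{equation}\label{dense}
|P\cap[0,n)|\geqslant n/L\quad\hbox{for all }n\in\omega,
\end{equation}
such that $\{0,1,\ldots,L\}v$ fits in $A$ and every finite subset of $Pv$ fits
in $A$. Note that (\ref{dense}) gives $0\in P$.

To find pivots we use two classical results.

\begin{hindman}[\cite{hind}]
For any finite colouring of the non-empty finite subsets of $\omega$, there are
infinitely many disjoint such sets whose non-empty finite unions all have the
same colour.
\end{hindman}

\begin{halesjewett}[\cite{hj}]
Given $r$ and $k$, there is an $N$ such that every $k$-colouring of
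$\{0,1,\ldots,r\}^N$ has a monochromatic combinatorial line.
\end{halesjewett}

A set $T\subset V$ is \emph{thick} in $V$ if every finite subset of $V$ fits in
$T$, and $A\subset V$ is \emph{piecewise syndetic} if $A+F$ is thick for some
finite $F$. The next lemma is assembled from standard arguments about such sets
(compare \cite{furst}).

\begin{lemma}\label{pivot}
Let $V$ be a non-zero vector space, and suppose that a thick set $T\subset V$
is finitely coloured. Then there is an infinite colour class $A$ that has a
pivot, and is such that for every $y\in V$ the set $\{0,ny,2ny\}$ fits in $A$
for some positive integer $n$.
\end{lemma}

\begin{proof}
If $B$ is not piecewise syndetic then $T\setminus B$ is thick. Indeed, suppose
that a finite set $F$ does not fit in $T\setminus B$. Given a finite $Y$,
choose $z$ with $z+Y+F\subset T$. Then $z+y+F$ meets $B$ for each $y\in Y$, so
$z+Y\subset B-F$. Thus $B-F$ is thick, a contradiction. We may therefore assume
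that all the colour classes are piecewise syndetic, and so infinite.

By thickness we can choose, one term at a time, a sequence whose non-empty
finite sums all lie in $T$. Hindman's theorem then gives a sequence $(v_n)$
whose non-empty finite sums all lie in one class $A$. Choose a finite $F$ with
$A+F$ thick and $L=|F|\geqslant2$.

For any sequence $(y_n)$ in $V$ and any $r$, there is a non-empty finite set
$H$ such that $\{0,1,\ldots,r\}\sum_{n\in H}y_n$ fits in $A$. To see this, take
$N$ large and choose $z$ such that $z+\sum_{n<N}j_ny_n\in A+F$ for all
$(j_n)\in\{0,1,\ldots,r\}^N$. Colour $(j_n)$ by an $f\in F$ for which this
vector lies in $A+f$, and let $H$ be the set of active coordinates of a
monochromatic line. Constant sequences now give the last assertion of the
lemma. The sequence $(v_n)$ gives $v\in A$ such that $\{0,1,\ldots,L\}v$ fits
in $A$.

For $a\in V$ let $P_a=\{j\in\omega:a+jv\in A\}$. We claim that for each
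$N\geqslant1$ some $P_a$ satisfies the inequality in (\ref{dense}) for all
$n\leqslant N$. If not, then for every $a$ there is an $n$ with
$1\leqslant n\leqslant N$ and
$$|P_a\cap[0,n)|\leqslant(n-1)/L\leqslant(1-1/N)n/L.$$
Cutting $[0,J)$ into blocks accordingly, we get
$|P_a\cap[0,J)|\leqslant(1-1/N)J/L+N$ for all $a$ and $J$. But
$\{0,1,\ldots,J-1\}v$ fits in $A+F$, so $|P_a\cap[0,J)|\geqslant J/L$ for some
$a$. For large $J$ this is a contradiction.

Now let $P$ be a subsequential limit in $2^\omega$, as $N\to\infty$, of sets
given by the claim. Then $L$ and $P$ show that $v$ is a pivot.
\end{proof}

We can now overcome the first difficulty.

\begin{lemma}\label{choice}
Let $\cF$ be an analytic set of pairs $(u,G)$, where $u\in U$ and $G$ is a
non-empty subset of $U$. There is a system $S$ such that the following hold for
every $V=\Q^\kappa$ and every $A\subset V\setminus\{0\}$.
\begin{enumerate}
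\item[(a)] Let $(u,G)\in\cF$ and let $\psi:U\to V$ be linear. Suppose that
$\psi(u)$ is a pivot of $A$, that $\psi(G)$ fits in $A$, and that
$\{0,1,2\}\psi(e_n)$ fits in $A$ for every $n$. Then $S$ has a solution in $A$.
\item[(b)] Suppose that $A$ is monochromatic for $c_0$ and that $S$ has a
solution in $A$. Then there are $(u,G)\in\cF$ and a linear map $\psi:U\to V$
such that $\psi(u)\ne0$ and $\psi(G)$ fits in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing each $(u,G)$ by the pairs $(u,G-g)$ with $g\in G$, we may assume that
$0\in G$ always. Enumerate $U$ as $u_0,u_1,\ldots\,$. As $\cF$ is analytic,
there is a closed set $R\subset2^U\times\omega^\omega$ with
$$\cF=\{(u_{h(0)},G):(G,h)\in R\}.$$
Let $\bar\omega=\omega\cup\{\infty\}$ be the one-point compactification of
$\omega$, and choose a closed set $R^*\subset2^U\times\bar\omega^\omega$ whose
intersection with $2^U\times\omega^\omega$ is $R$. Let
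$$\Omega=\{2,3,\ldots,\infty\}\times2^\omega\times2^U\times\bar\omega^\omega.$$
This is a zero-dimensional compact metric space, so it has only countably many
clopen sets. We write its points as $p=(L,P,G,h)$. Let $K$ be the closed set of
those $p$ for which $(G,h)\in R^*$ and (\ref{dense}) holds, where $n/\infty=0$.

Form $U^+$ by adding a new basis vector $e_*$ to $U$. To each $p\in\Omega$ we
attach the following subsets of $U^+$, in which $j$ ranges over $\omega$:
\begin{enumerate}
\item[(E1)] $\{0,\lambda e\}$, for each basis vector $e$ of $U^+$ and each
$\lambda\in\{-1,1,2\}$;
\item[(E2)] $\{je_*:j\leqslant L\}$ if $p\in K$, and $\{je_*:j\in\omega\}$
otherwise;
\item[(E3)] $\{0\}\cup\{je_*:j\in P,\ j\leqslant h(n)\}$, for each
$n\in\omega$;
\item[(E4)] $\{j(e_*-u_{h(0)}):j\in\omega\}$ if $h(0)<\infty$, and $\{0\}$
otherwise;
\item[(E5)] $\{0\}\cup G$.
\end{enumerate}
List these as $E_0(p),E_1(p),\ldots\,$, in an order not depending on $p$. Each
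$E_i(p)$ contains 0, and for each $i$ and each $x\in U^+$ the set
$O_{i,x}=\{p:x\in E_i(p)\}$ is open.

Let $W$ be the direct sum of the space of locally constant functions
$\Omega\to U^+$ and a space with basis $a_0,a_1,\ldots\,$. For clopen
$C\subset\Omega$, write $1_Cx$ for the function equal to $x$ on $C$ and to 0
elsewhere. Consider the countable set
$$\Sigma=\{1_\Omega e_*\}\cup
\{a_i+1_Cx:i\in\omega,\ x\in U^+,\ C\hbox{ clopen},\ C\subset O_{i,x}\}.$$
Our system $S$ has one variable for each element of $\Sigma$, and its equations
are all the linear relations that hold between these elements in $W$. So $S$
has a solution in $A$ if and only if there is a linear map $\phi:W\to V$ with
$\phi(\Sigma)\subset A$.

To prove (a), take $L$ and $P$ showing that $\psi(u)$ is a pivot, and take $h$
with $(G,h)\in R$ and $u_{h(0)}=u$. Then $p=(L,P,G,h)$ lies in $K$. Extend
$\psi$ to $U^+$ by setting $\psi(e_*)=\psi(u)$. The hypotheses show that every
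$\psi(E_i(p))$ fits in $A$: note that the sets (E3) are finite and that the set
(E4) is sent to $\{0\}$. Choose $b_i$ with $b_i+\psi(E_i(p))\subset A$. Put
$\phi(a_i)=b_i$, and $\phi(F)=\psi(F(p))$ for each locally constant function
$F$. Then $\phi(1_\Omega e_*)=\psi(u)\in A$. Also, if $C\subset O_{i,x}$ then
the value of $1_Cx$ at $p$ lies in $E_i(p)$, so that $\phi(a_i+1_Cx)\in A$.

To prove (b), suppose that $\phi(\Sigma)\subset A$. Fix a basis vector $e$ of
$U^+$, and let $Y=\{\phi(1_Ce):C\hbox{ clopen}\}$. By (E1), each of $Y$, $-Y$
and $2Y$ fits in $A$. So by Lemma \ref{base}(i) the members of $Y$ have norm at
most some $B$, and have a common denominator $D$. Suppose that $m$ disjoint
clopen sets give non-zero members $y_1,\ldots,y_m$ of $Y$. Every sum
$\pm y_1\pm\cdots\pm y_m$ is a difference of two members of $Y$. Averaging its
squared norm over all choices of signs, we get
$$m/D^2\leqslant\|y_1\|^2+\cdots+\|y_m\|^2\leqslant4B^2.$$
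Hence, in any family of disjoint clopen sets, only finitely many $C$ have
$\phi(1_Ce)\ne0$.

Now $\phi(1_\Omega e_*)\ne0$, since it lies in $A$. By repeatedly splitting
into small clopen pieces, we find clopen sets
$\Omega=C_0\supset C_1\supset\cdots$ with diameters tending to zero and with
$\phi(1_{C_n}e_*)\ne0$ for all $n$. Let $p=(L,P,G,h)$ be their common point.
The sets $C_n\setminus C_{n+1}$ are disjoint, so $\phi(1_{C_n}x)$ is eventually
constant when $x$ is a basis vector, and hence for every $x\in U^+$. Call the
eventual value $\psi(x)$. Then $\psi$ is linear and $\psi(e_*)\ne0$. If
$x\in E_i(p)$ then $C_n\subset O_{i,x}$ for all large $n$, so that
$\phi(a_i)+\psi(x)\in A$. Thus every $\psi(E_i(p))$ fits in $A$.

We finish by applying Lemma \ref{base}(ii) three times. From (E2) we see that
$p\in K$ and $L<\infty$, so that $P$ has positive lower density. From (E3) we
then see that every $h(n)$ is finite. Hence $(G,h)\in R$, and $(u,G)\in\cF$ for
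$u=u_{h(0)}$. From (E4) we see that $\psi(u)=\psi(e_*)\ne0$. Finally, $\psi(G)$
fits in $A$ by (E5).
\end{proof}

We turn to the second difficulty. A \emph{word} over a vector space is a
non-empty finite sequence $w=(y_0,y_1,\ldots,y_r)$ of its elements. Put
$M_n=n!\,3^{n^3}$, and for $m\in\omega$ let
$$w[m]=y_0+\sum_{l=1}^rM_{m+l}\,y_l.$$
For large $m$ we can read letters of $w$ back from $w[m]$.

\begin{lemma}\label{digits}
We can assign to each $x\in\Q^\kappa$ a finite list $\delta(x)$ of non-zero
vectors, with $\delta(0)$ empty, so that the following holds. For each word
$w=(y_0,\ldots,y_r)$ and all sufficiently large $m$, the list $\delta(w[m])$
consists of $\delta(y_0)$ followed by the non-zero terms of $y_1,\ldots,y_r$.
\end{lemma}

\begin{proof}
Grouping the digits of balanced ternary notation, we may write each integer
uniquely as a finite sum $\sum_{n\geqslant0}3^{n^3}d_n$, where the $d_n$ are
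integers with $|d_n|<\frac123^{(n+1)^3-n^3}$. Doing this for the integer part
of each coordinate of $x$ gives integer vectors $x_0,x_1,\ldots\,$, almost all
zero, which we call the digits of $x$. Let $\delta(x)$ list the non-zero
vectors $x_n/n!$ in order.

If $m$ is large then the digits of $y_0$ vanish beyond position $m$, and for
$1\leqslant l\leqslant r$ the coordinates of $(m+l)!\,y_l$ are integers in the
range allowed at position $m+l$. So the digits of $w[m]$ are those of $y_0$,
together with $(m+l)!\,y_l$ in position $m+l$ for each such $l$.
\end{proof}

Let $A$ be a subset of a vector space $Z$. Say that $y,y'\in Z$ are
\emph{linked} by $A$ in $Z$ if there are finite sequences $s$ and $t$ from $Z$,
with $s$ non-empty, such that the concatenations $syt$ and $sy't$ satisfy
$$(syt)[m]\in A\quad\hbox{and}\quad(sy't)[m]\in A$$
for infinitely many $m$. Say that $y$ and $y'$ are \emph{connected} by $A$ in
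$Z$ if they are equal or are joined by a finite chain of linked pairs.

\begin{theorem}\label{vector}
Let $\cB\subset2^U$ be analytic. Then there is a system that is partition
regular over an infinite-dimensional space $V$ if and only if $V\to\cB$.
\end{theorem}

\begin{proof}
Let $\cF$ be the set of pairs $(u,G)$, with $G\subset U$ non-empty, for which
there are a subspace $U'$ of $U$ containing $u$ and a partition of $U'$ into
finitely many parts such that:
\begin{enumerate}
\item[(F1)] any two vectors in the same part are connected by $G$ in $U$;
\item[(F2)] no subspace of $U'$ other than $\{0\}$ and $U'$ is a union of
parts;
\item[(F3)] for each $g:U'\to\{0,1\}$ that is constant on every part, there is
an injective linear map $\theta:U\to U'$ with $g\circ\theta\in\cB$.
\end{enumerate}
For a given number of parts, (F1) and (F2) are Borel conditions and (F3) is a
finite conjunction of analytic conditions. So $\cF$ is analytic. Let $S$ be the
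system given by Lemma \ref{choice}, and let $V=\Q^\kappa$ with $\kappa$
infinite.

\medskip
Suppose first that $S$ is partition regular over $V$, and let $f:V\to\{0,1\}$.
Define $f^+:V\to(\Z/2\Z)^2$ by $f^+(0)=(0,0)$ and $f^+(y)=(f(y)-f(0),1)$ for
$y\ne0$. Let $c_1(x)$ be the sum of $f^+$ over the terms of $\delta(x)$. There
is a solution of $S$ that is monochromatic for both $c_0$ and $c_1$. So Lemma
\ref{choice}(b) gives $(u,G)\in\cF$, a linear map $\psi:U\to V$ with
$\psi(u)\ne0$, and a vector $b$ such that $c_1$ is constant on $b+\psi(G)$.

By Lemma \ref{digits}, for any word $w=(y_0,\ldots,y_r)$ over $U$ and all large
$m$ we have
$$c_1\bigl(b+\psi(w[m])\bigr)=c_1\bigl(b+\psi(y_0)\bigr)+
\sum_{l=1}^rf^+(\psi(y_l)).$$
Hence $f^+(\psi(y))=f^+(\psi(y'))$ whenever $y$ and $y'$ are linked by $G$.
Take $U'$ and its partition as in the definition of $\cF$. By (F1),
$f^+\circ\psi$ is constant on every part. The second coordinate of $f^+$ shows
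that $U'\cap\ker\psi$ is a union of parts. This subspace does not contain $u$,
so by (F2) $\psi$ is injective on $U'$. The first coordinate shows that
$f\circ\psi$ is constant on every part, so (F3) gives an injective linear
$\theta:U\to U'$ with $f\circ\psi\circ\theta\in\cB$. Thus $V\to\cB$.

\medskip
Conversely, suppose that $V\to\cB$, and let $c$ be a finite colouring of
$V\setminus\{0\}$. Give 0 a colour of its own. We identify each colour with its
colour class.

We first pass to a suitable subspace. For each colour $A$, let $Z_A$ be the
span of those $y$ for which $\{0,y,2y\}$ fits in $A$, and let $\sim_A$ be the
equivalence relation of being connected by $A\cap Z_A$ in $Z_A$. For a subspace
$V'$ of $V$, let $n_A(V')\in\omega\cup\{\infty\}$ be the number of classes of
$\sim_A$ that meet $V'\setminus\{0\}$ if $V'\subset Z_A$, and let it be
$\infty$ otherwise. This cannot increase when $V'$ shrinks. So, minimising it
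for each colour in turn, we find $V'$ of dimension $\kappa$ such that
\begin{equation}\label{stable}
n_A(V'')=n_A(V')\quad\hbox{for all $A$ and all $V''\subset V'$ of dimension
$\kappa$.}
\end{equation}

Next we find a colour $A$ that has a pivot in $V'$ and has $n_A(V')<\infty$.
For each word $w$ over $V'$, let $\bar c(w)$ be the limit of $c(w[m])$ along a
fixed non-principal ultrafilter on $\omega$. The colourings of these words with
our finitely many colours form a compact space, and each finite sequence $t$
from $V'$ acts continuously on this space by $(t\cdot d)(w)=d(wt)$. By Zorn's
lemma, the closure of the orbit of $\bar c$ contains a minimal non-empty closed
invariant set $N$. Fix $d\in N$, and let $T$ be the set of $x\in V'$ whose
colour is a value of $d$.

The set $T$ is thick in $V'$. Indeed, given a finite $Y\subset V'$, there is a
sequence $t$ with $\bar c(yt)=d(y)$ for all $y\in Y$. So for some $m$ the
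vector $z=(0t)[m]$ satisfies $c(y+z)=d(y)$ for all $y\in Y$. Applying Lemma
\ref{pivot} in $V'$, we obtain a colour $A\ne\{0\}$ that is a value of $d$, has
a pivot $v\in V'$, and satisfies $V'\subset Z_A$.

By minimality, $d$ lies in the orbit closure of every member of $N$, so every
member of $N$ takes the value $A$. By compactness there is a finite set $F$ of
words such that every member of $N$ takes the value $A$ somewhere on $F$.
Applying this to $y\cdot d$, we may choose for each $y\in V'$ a word
$s(y)\in F$ with $d(s(y)y)=A$. If $s(y)=s(y')=s$ then, since $d$ is in the
orbit closure of $\bar c$, there is a $t$ with $\bar c(syt)=\bar c(sy't)=A$.
So $y\sim_Ay'$. Thus $\sim_A$ divides $V'$ into finitely many parts.

No subspace $V_1$ with $\{0\}\ne V_1\ne V'$ is a union of these parts. For
otherwise we could write $V'=V_1\oplus V_2$, and no part would meet both of the
non-empty sets $V_1\setminus\{0\}$ and $V_2\setminus\{0\}$. Then $n_A(V_1)$ and
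$n_A(V_2)$ would both be less than $n_A(V')$. As one of $V_1$ and $V_2$ has
dimension $\kappa$, this contradicts (\ref{stable}).

It remains to cut everything down to countable size. There are finitely many
$g:V'\to\{0,1\}$ that are constant on every part. Since $V'$ is isomorphic to
$V$, for each of them there is an injective linear $\theta_g:U\to V'$ with
$g\circ\theta_g\in\cB$. Choose a countable subspace $Z'$ of $V'$ containing
$v$, the images of all the $\theta_g$, and, for each union of parts that is not
a subspace, finitely many vectors that witness this. Then choose a countable
subspace $Z$ with $Z'\subset Z\subset Z_A$ containing all the letters needed to
witness the relations $y\sim_Ay'$ between members of $Z'$. By enlarging $Z$, we
may assume that it is spanned by vectors $y$ for which $\{0,y,2y\}$ fits in
$A$, and so has a basis of such vectors.

Let $\psi:U\to Z$ be an isomorphism taking the $e_n$ to this basis, and put
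$u=\psi^{-1}(v)$ and $G=\psi^{-1}(A\cap Z)$. The subspace $U'=\psi^{-1}(Z')$,
with the partition inherited from $V'$, satisfies (F1), (F2) and (F3). So
$(u,G)\in\cF$, and Lemma \ref{choice}(a) gives a solution of $S$ in $A$.
\end{proof}

Our main result follows by coding structures as colourings.

\begin{theorem}\label{main}
For every analytic set $\cC$ of structures on $\omega$ in a countable
relational language there is a system $S$ such that, for all infinite $\kappa$,
$$S\hbox{ is partition regular over }\Q^\kappa\quad\hbox{if and only if}\quad
\kappa\to\cC.$$
Conversely, for every system $S$ there is such a $\cC$.
\end{theorem}

\begin{proof}
Let the relation symbols be $R_1,R_2,\ldots\,$, and choose
$\ell_1<\ell_2<\cdots$ with $\ell_n$ at least the arity of $R_n$. Given
$f:V\to\{0,1\}$, define a structure $\cM(f)$ on $V\setminus\{0\}$ as follows:
$R_n(y_1,\ldots,y_r)$ holds if $f(w[m])=1$ for all large $m$, where
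$$w=(0,y_1,\ldots,y_r,y_r,\ldots,y_r)$$
has $\ell_n$ non-zero letters. For large $m$, the list $\delta(w[m])$ is just
the list of these letters. So, by letting $f(x)$ be a suitable function of
$\delta(x)$, we can make $\cM(f)$ equal to any given structure on
$V\setminus\{0\}$. Note also that an injective linear map $\theta:U\to V$
embeds $\cM(f\circ\theta)$ in $\cM(f)$.

Let $\cB$ be the analytic set of those $g\in2^U$ for which $\cM(g)$ contains a
copy of a member of $\cC$. The set $\Q^\kappa\setminus\{0\}$ has size $\kappa$,
and each of its countable subsets lies in the image of some injective $\theta$.
Hence $\Q^\kappa\to\cB$ if and only if $\kappa\to\cC$, and Theorem \ref{vector}
gives the required system.

For the converse, take an $r$-ary symbol $R_{\pi,j}$ for each pattern
$\pi=(\pi_1,\ldots,\pi_r)$ and each $j\in\omega$. A structure on a set $I$
determines a colouring of the non-zero vectors of the space with basis
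$(e_\xi)_{\xi\in I}$. Namely, the colour of $x$ is the least $j$ such that
$R_{\pi,j}(\xi_1,\ldots,\xi_r)$ holds for some expression
$x=\sum_l\pi_le_{\xi_l}$ with the $\xi_l$ distinct, or 0 if there is no such
$j$. Every colouring with values in $\omega$ arises in this way, and
substructures give restrictions of the colouring. Let $\cC$ consist of the
structures on $\omega$ whose colouring either takes infinitely many values or
admits a monochromatic solution of $S$. This set is analytic. Each of the two
alternatives involves only countably many basis vectors, so $\kappa\to\cC$ if
and only if $S$ is partition regular over $\Q^\kappa$.
\end{proof}

The proof of the converse applies equally with `a monochromatic infinite sumset
$X+X$' in place of `a monochromatic solution of $S$'. So the property studied
in \cite{lr} is among those covered by the theorem.

We also remark that the construction of $S$ is effective. Suppose that the
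language is computable and that $\cC$ has a $\Sigma^1_1$ definition without
parameters. Then so do $\cB$ and $\cF$, and so in Lemma \ref{choice} we may
take $R$ to be the set of branches of a computable tree. Let $R^*$ consist of
the pairs $(G,h)$ all of whose initial segments not involving $\infty$ lie in
this tree. Each $O_{i,x}$ is then, uniformly, the union of a computable list of
clopen sets. By compactness we can enumerate $\Sigma$, and so an algorithm
lists the equations of $S$. In this case we call $S$ \emph{computable}. The
equivalence in Theorem \ref{main} is then a theorem of ZFC about one fixed
system, which is what gives meaning to the independence results below.
\end{section}

\begin{section}{Applications}
Which dimensions actually occur as thresholds? We start with those that ZFC can
provide. Recall that a model \emph{omits} a set $\Gamma(x)$ of formulas if no
element satisfies all of them.

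\begin{theorem}\label{omit}
Let $T$ be a theory and $\Gamma(x)$ a set of formulas in a countable
first-order language. There is a system that is partition regular over
$\Q^\kappa$, for infinite $\kappa$, if and only if $T$ has no model of size
$\kappa$ omitting $\Gamma$.
\end{theorem}

\begin{proof}
We may assume that $T$ has Skolem functions. Take a relation symbol for each
formula $\varphi(x_1,\ldots,x_r)$. A structure on a set $I$ in this new
language gives a set $\Delta$ of sentences with constants from $I$: we include
$\varphi(\bar\xi)$ or its negation according as the corresponding relation
holds at $\bar\xi$ or not. Call the structure \emph{sound} if $T\cup\Delta$ is
consistent with these constants being distinct, and if for every term $\tau$
and tuple $\bar\xi$ there is a $\gamma\in\Gamma$ whose negation at
$\tau(\bar\xi)$ lies in $\Delta$.

A model of $T$ omitting $\Gamma$ gives a sound structure of the same size.
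Conversely, given a sound structure on an infinite set $I$, take a model of
$T\cup\Delta$ with the constants distinct. The Skolem hull of $I$ is a model of
$T$ of size $|I|$ omitting $\Gamma$. A structure is sound if and only if all
its finite substructures are, and soundness is a Borel condition on structures
on $\omega$. So we may apply Theorem \ref{main} to the set $\cC$ of unsound
structures.
\end{proof}

\begin{corollary}\label{alephs}
For each countable ordinal $\alpha$, there is a system that is partition
regular over $\Q^\kappa$ if and only if $\kappa>\beth_\alpha$, and another that
is partition regular over $\Q^\kappa$ if and only if $\kappa>\aleph_\alpha$.
There is a computable system that is partition regular over $\R$ if and only if
CH fails.
\end{corollary}

\begin{proof}
We use standard examples from the theory of omitting types (compare Morley
\cite{morley}). By the L\"owenheim-Skolem theorem, it is enough to find $T$ and
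$\Gamma$ for which the largest size of a model omitting $\Gamma$ is
$\beth_\alpha$, or $\aleph_\alpha$.

For the first, consider the $\beth_\alpha$ sets of rank less than
$\omega+\alpha$, with membership, the rank function, and a constant for each
ordinal below $\omega+\alpha$. Let $T$ be the theory of this structure, and let
$\Gamma$ say that $x$ is a rank but is none of the constants. Any model
omitting $\Gamma$ is extensional and well-founded, with all ranks below
$\omega+\alpha$, and so has size at most $\beth_\alpha$.

For the second, let $T$ be the theory of $(\omega_\alpha,<)$ with the function
$x\mapsto|x|$, a binary function giving a bijection from each $x$ to $|x|$, and
a constant for each cardinal below $\omega_\alpha$. Let $\Gamma$ say that $x$
is a value of $|\cdot|$ but is none of the constants. For infinite $\mu$, a
linear order in which each point has fewer than $\mu$ predecessors has size at
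most $\mu$. So, by induction, in a model omitting $\Gamma$ the constant for
$\mu$ has at most $\mu$ predecessors, and the whole model has size at most
$\aleph_\alpha$.

For $\aleph_1$ we may instead let $T$ say just that the universe is linearly
ordered and that a binary function injects the predecessors of each point into
a unary predicate, and let $\Gamma$ say that $x$ satisfies the predicate but is
none of a given sequence of constants. Soundness is then an arithmetical
condition, so the system is computable. Since $\R$ has dimension
$2^{\aleph_0}$, this gives the last assertion.
\end{proof}

Next we come to the \erdos{} cardinals.

\begin{theorem}\label{erdos}
For each countably infinite ordinal $\alpha$, there is a system that is
partition regular over $\Q^\kappa$ if and only if
$\kappa\to(\alpha)^{<\omega}$. For $\alpha=\omega$ the system is computable.
\end{theorem}

\begin{proof}
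Take a binary symbol $<$ and an $n$-ary symbol $R_n$ for each $n\geqslant1$.
Let $\cC$ consist of the structures on $\omega$ in which either $<$ is not a
well-ordering, or there is a set of order-type $\alpha$ such that each $R_n$ is
constant on its increasing $n$-tuples. This is analytic, and needs no parameter
when $\alpha=\omega$.

If $<$ does not well-order a structure of size $\kappa$, then this is visible
in a countably infinite substructure. If it does, then its order-type is at
least $\kappa$. So $\kappa\to(\alpha)^{<\omega}$ implies $\kappa\to\cC$. The
reverse implication follows by considering $\kappa$ with its usual order. Now
apply Theorem \ref{main}.
\end{proof}

Could a system need still more? In the scale of \erdos{} cardinals it cannot.
This follows from the reduction to patterns used by Leader and Russell
\cite[Lemma 1]{lr}, applied to all patterns at once.

\begin{theorem}\label{upper}
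Suppose that $\lambda\to(\omega_1)^{<\omega}$. Then every system that is
partition regular over some vector space is partition regular over
$\Q^\lambda$.
\end{theorem}

\begin{proof}
Let $S$ be partition regular over $\Q^\kappa$, and let $c$ be a finite
colouring of $\Q^\lambda\setminus\{0\}$. To the pairs $(\pi,j)$, where $\pi$ is
a pattern and $j$ a colour, assign distinct integers $n(\pi,j)$, each at least
the length of $\pi$. Colour a subset of $\lambda$ of size $n(\pi,j)$ according
to whether the vector with pattern $\pi$ supported on an initial segment of it
has colour $j$. Let $H$ be a homogeneous set of order-type $\omega_1$. On the
span of $\{e_\xi:\xi\in H\}$ the colour of a vector depends only on its
pattern, so we obtain a finite colouring of the patterns.

Use this to colour $\Q^\kappa\setminus\{0\}$, and take a monochromatic solution
of $S$. It involves only countably many basis vectors, and an order-preserving
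map of their indices into $H$ turns it into a solution that is monochromatic
for $c$.
\end{proof}

If such a $\lambda$ exists, then Theorem \ref{erdos} shows that no countable
ordinal can take the place of $\omega_1$ here.

Finally, we return to the reals and to dimension $\aleph_\omega$. For the
sumset problem, a positive answer in either space is consistent relative to ZFC
alone \cite{lr,zhang}. For general systems the position is very different.

\begin{theorem}\label{free}
There is a computable system $S$ with the following properties.
\begin{enumerate}
\item[(i)] Partition regularity of $S$ over $\Q^{\aleph_\omega}$ is
equiconsistent with the existence of a measurable cardinal.
\item[(ii)] Partition regularity of $S$ over $\R$ is equiconsistent with the
existence of an $\omega$-\erdos{} cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
A cardinal $\kappa$ has the \emph{free subset property} if, for every countable
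family of finitary functions on $\kappa$, there is an infinite set
$X\subset\kappa$ no element of which is the value of one of the functions at
other elements of $X$. We use two known results. Koepke \cite{koepke} proved
that this property for $\aleph_\omega$ is equiconsistent with a measurable
cardinal. Devlin and Paris \cite{dp} proved that, in the constructible
universe, it implies $\kappa\to(\omega)^{<\omega}$.

Take infinitely many relation symbols of each arity $r+1\geqslant2$. Let $\cC$
consist of the structures on $\omega$ in which either some relation is not the
graph of a partial function, or no relation holds at any
$(\xi_1,\ldots,\xi_r,\eta)$ with $\eta\notin\{\xi_1,\ldots,\xi_r\}$. Then
$\kappa\to\cC$ is exactly the free subset property. So Theorem \ref{main} gives
a computable system $S$ that is partition regular over $\Q^\kappa$ if and only
if $\kappa$ has this property, and (i) follows from Koepke's theorem.

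For (ii), suppose that $\kappa\to(\omega)^{<\omega}$. Given countably many
functions, we find as in the proof of Theorem \ref{upper} a set $X$ of
order-type $\omega$ on which the truth of each statement
$F(\xi_1,\ldots,\xi_r)=\eta$ depends only on the relative order of
$\xi_1,\ldots,\xi_r,\eta$. If such a statement held with $\eta$ different from
all the $\xi_l$, then spreading out the $\xi_l$ would give $F$ two values at one
tuple. So $\kappa$ has the free subset property. This survives the addition of
$\kappa$ Cohen reals, since by the countable chain condition each new function
is covered by countably many old ones. In the extension
$2^{\aleph_0}\geqslant\kappa$, so $S$ is partition regular over $\R$.

Conversely, suppose that $\kappa=2^{\aleph_0}$ has the free subset property.
For a given family of functions, the existence of $X$ says that a certain tree
of finite sequences is ill-founded, and this is absolute. So $\kappa$ has the
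property in the constructible universe, where it therefore satisfies
$\kappa\to(\omega)^{<\omega}$.
\end{proof}

Our construction makes essential use of equations with arbitrarily large
coefficients. We do not know whether an \erdos{} cardinal can be needed for a
system with integer coefficients in which the sum of their absolute values is
bounded over all the equations.
\end{section}

\end{document}
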